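\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathbf{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textit{Proof}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{\textbf{On Osofsky's Theorem for Arbitrary Semirings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A left CI-semiring is a semiring whose cyclic left semimodules are injective.
We prove that every left CI-semiring satisfies the descending chain condition
on principal left and on principal right ideals. We then characterize the
two-sided CI-semirings, with no further hypothesis: they are the two-sided
self-injective semirings with this chain condition whose finitely generated
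one-sided ideals are generated by idempotents. All cyclic semimodules over them
are projective, and we show by an example that this fails for one-sided
CI-semirings. We also determine all congruence-simple and all ideal-simple left
CI-semirings.

\textbf{2020 Mathematics Subject Classifications}: Primary 16Y60; Secondary
16D50, 06A12, 18G05
\end{abstract}

\section{Introduction}

By a theorem of Osofsky \cite{Oso}, a ring whose cyclic left modules are
injective is semisimple. Such a ring is easily seen to be regular and
self-injective, so the substance of the theorem is a chain condition, and the
projectivity of the cyclic modules follows from it. It is a basic question in
the homological classification of semirings (see the survey \cite{Ili}) how much
of this survives without subtraction.

Abuhlail, Il'in, Katsov and Nam \cite{AIKN} introduced \emph{left
CI-semirings}, those whose cyclic left semimodules are injective, and described
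them among Gelfand, subtractive, semisimple and anti-bounded semirings. Their
generalization of Osofsky's theorem \cite[Theorem 4.20]{AIKN} concerns the last
class, in which every element is additively invertible or of the form $1+s$.
Il'in, Katsov and Nam \cite{IKN} studied the same classes for
\emph{CP-semirings}, whose cyclic semimodules are projective, and also described
the ideal-simple CP-semirings. A variant of injectivity is treated in
\cite{AIKN2}. In this paper we put no restriction on the semiring. Our main
result is the following.

\begin{stmt}{Theorem}
(A) Every left CI-semiring satisfies the descending chain condition on principal
left ideals and on principal right ideals.

(B) For a semiring $S$ the following are equivalent:

(1) $S$ is a left and right CI-semiring;

(2) $S$ is left and right self-injective, each finitely generated left or right
ideal of $S$ is generated by an idempotent, and $S$ has no infinite strictly
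descending chain of idempotents;

(3) $S$ is left and right self-injective, and is a left and right CP-semiring.

(C) There is a countable left CI-semiring that is neither a left nor a right
CP-semiring.
\end{stmt}

For rings, (2) is semisimplicity. The semirings listed in
\cite[Theorem 4.20]{AIKN} are CI on both sides, so they are exactly the
anti-bounded semirings satisfying (2). Unlike them, a CI-semiring may have
infinite \emph{ascending} chains of idempotents, even when it is commutative.
Part (B) is an intrinsic characterization, not a list up to isomorphism. For
semirings that are CI on one side only we obtain necessary conditions but no
full characterization; by (C), the one-sided version of (B) is false.

Section 2 contains the notation and some general constructions. In Section 3 we
prove (A) (Theorem 3.4) and deduce a description of the congruence-simple and
ideal-simple left CI-semirings (Corollary 3.5), which removes the additional
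hypotheses from \cite[Corollaries 4.8 and 4.21]{AIKN}. In Section 4 we prove (B)
(Theorem 4.5) and (C) (Theorem 4.8).

For undefined notions of semiring theory we refer to \cite{Gol}.

\section{Preliminaries}

\head{2.1} Semirings have $0$ and $1$, and semimodules are left semimodules
unless stated otherwise. An \emph{idempotent} is a multiplicative one. For
idempotents we write $f\preceq e$ if $f\in eSe$; chains of idempotents refer to
this order. For an element $y$ of a semimodule, $\ker y$ is the congruence
$\{(s,s')\mid sy=s'y\}$ on $_SS$. The diagonal congruence is $\Delta$.
\emph{Regular} means von Neumann regular. We call $S$ \emph{right B\'ezout} if
its finitely generated right ideals are principal. If $S$ is regular and right
B\'ezout, every finite subset $F$ of a right ideal has a \emph{left unit} in
that right ideal, \textit{i.e.}, an idempotent $f$ with $fx=x$ for $x\in F$.
Each corner $eSe$ is then regular and right B\'ezout as well.

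Besides Osofsky's theorem, we use two known results. Over an additively regular
semiring every semimodule embeds in an injective one \cite[Theorem 4.2]{Kat};
hence a semimodule that is a retract of each of its extensions is injective. A
left CI-semiring in which every $1+s$ is a unit is a finite Boolean algebra
\cite[Theorem 4.6]{AIKN}.

\head{2.2} Let $S$ be additively idempotent. Its semimodules are ordered by
$x\le y\Leftrightarrow x+y=y$. A \emph{character} of a semimodule $N$ is a
monoid homomorphism $\chi\colon N\to\B$, where $\B=\{0,1\}$ is the Boolean
semiring. The characters of $S$ form a semimodule $S^*$ with
$(s\chi)(x)=\chi(xs)$. A character $\chi$ of $N$ \emph{induces} the homomorphism
$N\to S^*$ that sends $y$ to $s\mapsto\chi(sy)$.

\head{2.3} Let $S$ be regular, and let $Sx=Se$ and $xS=cS$ with $e,c$
idempotent. Then $eSe\cong cSc$. If no infinite strictly descending chain of
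idempotents starts at $e$, we define the ordinal \emph{rank} of $x$ recursively
by
\[
\rk x=\rk e=\sup\{\rk f+1\mid f\prec e\}.
\]
It depends only on $eSe$, so $\rk x=\rk c$. Let $I=I(S)$ be the set of elements
that have a rank. Every principal left ideal in $Se$ is generated by an
idempotent $f\preceq e$, and likewise on the right. Hence $IS,SI\subseteq I$,
and for $x\in I$ we have $\rk sx\le\rk x$, with equality only if $Ssx=Sx$, and
$\rk xs\le\rk x$, with equality only if $xsS=xS$. In particular, for an
idempotent $c\in I$, the units of $cSc$ are its elements of rank $\rk c$. Also,
the descending chain conditions on idempotents, on principal left ideals and on
principal right ideals are each equivalent to $I=S$.

\head{2.4} A nonzero idempotent $c$ is \emph{local} if the non-units of $cSc$
form an ideal $\m_c$ of $cSc$; a semiring is local if $1$ is. For a local $c$
and a semimodule $N$, the \emph{$c$-fibres} of $N$ are the classes of the
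relation ``$mp=mq$ for all $m\in\m_c$'' on $cN$.

By 2.3, if $c\in I$ and a proper left ideal of $cSc$ contains all elements of
$cSc$ of rank less than $\rk c$, then $c$ is local and this left ideal is
$\m_c$. Applying this to $\{r\in cSc\mid rp=rq\}$, we obtain:

\smallskip\noindent$(*)$ \textit{Let $I=S$, let $\theta\ne\Delta$ be a
congruence on $N$, and let $c$ be an idempotent of least rank such that $cN$
contains distinct $\theta$-related elements. Then $c$ is local, and any two such
elements lie in one $c$-fibre.}

\begin{stmt}{Lemma 2.5}
(1) A left CI-semiring is regular and right B\'ezout.

(2) Let $S$ be regular and right B\'ezout. If $z$ is an idempotent and $Sz$ is a
two-sided ideal, then $z$ is central.
\end{stmt}

\begin{pf}
(1) (For regularity, \textit{cf.} \cite[Theorem 2.2]{ASW}.) A retraction
$S^2\to S(a,b)$ sends the basis vectors to some $u(a,b)$ and $v(a,b)$. Then
$f=au+bv$ satisfies $fa=a$ and $fb=b$, so $f^2=f$ and $aS+bS=fS$.

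(2) For $x\in Sz$, let $f\in Sz$ be a left unit for $x$ and $z$. Then $f=fz=z$,
so $zx=x$. Thus $sz=zsz=zs$ for all $s$.
\end{pf}

The first half of the next proof uses the Hewitt--Zuckerman embedding \cite{HZ}.
The second half develops the pigeonhole idea of \cite[Fact 4.13]{AIKN}.

\begin{stmt}{Proposition 2.6}
A regular left self-injective semiring $S$ is additively regular.
\end{stmt}

\begin{pf}
By regularity, $M=2S$ is a retract of $S$, and $2=4x$ for some $x$, so doubling
is injective on $M$. For $a,b\in M$, write $b\lhd a$ if $b$ is a summand in $M$
of some $na$, $n\ge1$. If $a+s=b+s$ with $s\lhd a$ and $s\lhd b$, then
$2na=na+nb=2nb$ for a large power $n$ of $2$, and so $a=b$. Therefore
\[
(a,b)\sim(a',b')\iff a\lhd a'\lhd a\ \text{ and }\ a+b'=a'+b
\]
is a congruence on the semimodule $\{(a,b)\in M^2\mid b\lhd a\}$. The quotient
contains $M$ by $a\mapsto(a,0)$, and it is additively regular because
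$2(a,b)+(a+b,2a)\sim(a,b)$. Its retract $M$ is then additively regular. So there
is an additively idempotent $o=2+y$ with $2+o=2$.

Let $F$ be the direct sum of $S$ and the free semimodule on $x_i,y_i$
$(i\in J)$, where $|J|>|S|$. Let $\approx$ be the congruence on $F$ generated by
\[
x_i+y_i\approx1,\qquad x_i+y_j\approx x_i+y_j+o\quad(i\ne j).
\]
We claim that $S$ embeds in $F/{\approx}$. For $A\subseteq J$, let
$\varphi_A\colon F\to S$ fix $S$ and send $(x_i,y_i)$ to $(1,0)$ if $i\in A$ and
to $(0,1)$ otherwise. For $a\in S$, let $U_a$ consist of all $s$ with $s+u=a$
for some additively idempotent $u$, and put
$X_a=\bigcap_A\varphi_A^{-1}(U_a)$. Every $\varphi_A$ respects the first
relations. If one of $\xi=r+t(x_i+y_j)$ and $\xi+to$ lies in $X_a$, then
$A=\{i\}$ shows that $2t$ is a summand of $a$. So $a+to=a$, and both lie in
$X_a$. Thus $X_a$ is a union of $\approx$-classes. If now $a\approx b$ with
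$a,b\in S$, then $b+u=a$ and $a+u'=b$ for additively idempotent $u,u'$, whence
$a=b$.

A retraction $F/{\approx}\to S$ identifies some $x_i$ and $x_j$ with $i\ne j$.
This gives $1=1+o=1+(1+y)+1$.
\end{pf}

In an additively regular semiring we write $-1$ for the inverse of $1$ in its
additive subgroup, $p-q=p+(-1)q$, and $o=1-1$. Then $o$ is a central idempotent,
and $oS$ is the set of additively idempotent elements.

\begin{stmt}{Lemma 2.7}
Let $S$ be regular, right B\'ezout and left self-injective, let $c$ be an
idempotent, and put $R=cSc$.

(1) $R$ is left self-injective, and for every $S$-semimodule $M$, each
$R$-homomorphism $cM\to R$ extends to an $S$-homomorphism $M\to Sc$.

(2) If $f\preceq c$ and all quotients of $_SSf$ are projective, then so are all
quotients of $_RRf$.

(3) If $S$ is a left CI-semiring, then all quotients of $_RcS$ are injective; in
particular, $R$ is a left CI-semiring.
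\end{stmt}

\begin{pf}
For an $R$-semimodule $N$, the set $H(N)=\Hom_R(cS,N)$ is an $S$-semimodule by
$(s\varphi)(x)=\varphi(xs)$. Evaluation at $c$ identifies $cH(N)$ with $N$.

(1) Right multiplication gives a homomorphism $Sc\to H(R)$. It is one-to-one: if
$y,y'$ have the same image and $f=yu+y'v$ is a left unit for both, then
$y=y(cuy)+y'(cvy)=fy'=y'$. So for $R\subseteq N$ there is a retraction
$H(N)\to Sc$, which restricts to a retraction $N\to R$. Given
$\varphi\colon cM\to R$, compose the retraction $H(R)\to Sc$ with the map
$M\to H(R)$ that sends $y$ to $x\mapsto\varphi(xy)$.

(2) If $N=Rn$ with $fn=n$, then $Sn\subseteq H(N)$ is a quotient of $Sf$ with
$cSn=N$. A section of $Sf\to Sn$ restricts to a section of $Rf\to N$.

(3) If $q\colon cS\to N$ has image $L$, then $cSq=L$, and a retraction
$H(N)\to Sq$ restricts to a retraction $N\to L$.
\end{pf}

\begin{stmt}{Lemma 2.8}
Let $S$ be a left CI-semiring and $z$ a central idempotent with $z+z=z$ and
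$1+z=1$. Then $T=\{t\in S\mid tz=z\}$ is a left CI-semiring with zero $z$.
\end{stmt}

\begin{pf}
Clearly $T$ is an additively regular semiring with zero $z$. Let
$Tn_0\subseteq N$ be $T$-semimodules. Adjoin to $T$ and to $N$ an element
$\infty$ that absorbs all sums and products. Put $\pi(s)=s+z$ if $sz+z=z$, and
$\pi(s)=\infty$ otherwise. The map $\pi\colon S\to T\cup\{\infty\}$ is additive,
fixes $T$, and commutes with multiplication by $T$ on both sides.

Let $H$ be the $S$-semimodule of monoid homomorphisms $S\to N\cup\{\infty\}$,
with $(s\varphi)(x)=\varphi(xs)$. For $n\in N$ put $n^\sharp(x)=\pi(x)n$; the
map $n\mapsto n^\sharp$ is additive and commutes with $T$. Take a retraction
$\rho\colon H\to Sn_0^\sharp$ and put $r(n)=\rho(n^\sharp)(1)$. Since
$(sn_0^\sharp)(1)=\pi(s)n_0$, the map $r\colon N\to Tn_0\cup\{\infty\}$ is
additive, commutes with $T$ and fixes $Tn_0$. It omits $\infty$, because
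$zr(n)=r(0)=0$.
\end{pf}

\begin{stmt}{Lemma 2.9}
An injective semimodule $M$ over an additively idempotent semiring is a complete
lattice, in which multiplication by a scalar preserves all suprema and the
infima of down-directed sets.
\end{stmt}

\begin{pf}
Let $D$ be a directed set, and embed $M$ in the semimodule of nets $D\to M$
modulo eventual equality. A retraction onto $M$ preserves order, so it sends an
increasing net to its supremum and a decreasing net to its infimum. It also
commutes with scalars. Finally, any supremum is a directed supremum of finite
sums.
\end{pf}

We refer to this property as \emph{continuity}.

\begin{stmt}{Lemma 2.10}
Let $S$ be additively idempotent, and let $c$ be a local idempotent comparable
with no other unit of $cSc$. Define $P,Q\in S^*$ by
\[
P(s)=0\iff csc\le c,\qquad Q(s)=0\iff csc<c.
\]
Let $p<q$ lie in one $c$-fibre of $N$, and let $\chi$ be a character of $N$ with
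$\chi(p)=0$, $\chi(q)=1$ and $\chi(cy)=\chi(y)$ for all $y$. Then the induced
homomorphism $N\to S^*$ sends $p$ to $P$ and $q$ to $Q$.
\end{stmt}

\begin{pf}
Let $r\in cSc$. If $r<c$, then $r\in\m_c$ and $rq=rp\le p$. If $r\not\le c$,
then $c+r\in\m_c$ and $q\le(c+r)q=p+rp$, so $\chi(rp)=\chi(rq)=1$.
\end{pf}

Such a character always exists: put $\chi(y)=0$ iff $cy\le p$.

\section{On the descending chain condition for CI-semirings}

Up to the end of Proposition 3.3, $S$ is an additively idempotent left
CI-semiring. As in Osofsky's proof, and in the proof of Kornienko's theorem
given in \cite[Theorem 4.3]{AIKN}, the contradiction will come from discarding
finitely many coordinates. We use the fact that the Boolean algebra
$\mathcal P(\mathbb N)/\mathrm{fin}$ is not complete. The difficulty is to find
independent coordinates, since we cannot subtract idempotents.

\begin{stmt}{Lemma 3.1}
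No cyclic semimodule $N$ has elements $g_n,h_n$ and characters $\psi_n$
$(n\in\mathbb N)$ such that

(i) for each $n$, all but finitely many $m$ satisfy $\psi_m(sg_n)=\psi_m(sh_n)$
for all $s\in S$;

(ii) for each $m$, $\psi_m(h_m)=1$, and $\psi_m$ vanishes at the supremum of
$\{g_n\mid n\in\mathbb N\}\cup\{h_n\mid n\ne m\}$.
\end{stmt}

\begin{pf}
Let $y\,\theta\,y'$ mean that the homomorphisms induced by almost all $\psi_m$
identify $y$ and $y'$. For $A\subseteq\mathbb N$, let $f_A$ be the supremum of
all $g_n$ and of the $h_n$ with $n\in A$. By (i), $f_{A\cup\{n\}}=f_A+h_n$ is
$\theta$-related to $f_A+g_n=f_A$. So $A\mapsto f_A$ and
$y\mapsto\{m\mid\psi_m(y)=1\}$ give order-preserving maps
\[
\mathcal P(\mathbb N)/\mathrm{fin}\longrightarrow N/\theta\longrightarrow
\mathcal P(\mathbb N)/\mathrm{fin}.
\]
By (ii), their composite is the identity. But $N/\theta$ is complete by Lemma
2.9, and an order retract of a complete lattice is complete.
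\end{pf}

\begin{stmt}{Lemma 3.2}
Let $c\in I$ be an idempotent.

(1) No unit of $cSc$ other than $c$ is comparable with $c$.

(2) If $c$ is local, no $c$-fibre of a cyclic semimodule contains an infinite
chain.
\end{stmt}

\begin{pf}
We first show that (1) implies (2) for the same $c$. If (2) fails, a fibre
contains a chain $C$ of type $\omega$ or its reverse, none of whose elements is
maximal in the fibre. For $i\in C$ put $\chi_i(y)=0$ iff $cy\le i$. These
characters induce a homomorphism $\iota$ onto a cyclic subsemimodule $N=Sw$ of
$(S^*)^C$. By Lemma 2.10, for $j\in C$ the $i$-th coordinate of $\iota(j)$ is
$P$ if $j\le i$, and $Q$ otherwise.

Choose disjoint triples $r_n<p_n<q_n$ of consecutive elements of $C$. Let
$\pi_n$ be the endomorphism of $(S^*)^C$ that overwrites coordinate $p_n$ with
coordinate $r_n$, and let $\rho$ be a retraction onto $N$. The endomorphism
$\varphi_n=\mathrm{id}+\rho\pi_n$ of $N$ sends $\iota(p_n)$ to
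$\iota(q_n)>\iota(p_n)$ and fixes $\iota(p_m)$ for $m\ne n$. Write
$\iota(p_m)=s_mw$, and put
\[
g_n=w,\qquad h_n=\varphi_n(w),\qquad \psi_m(y)=0\iff s_my\le s_mw.
\]
For $m\ne n$ we have $y\le s_mw\Leftrightarrow\varphi_n(y)\le s_mw$, which gives
(i) of Lemma 3.1. Condition (ii) follows by continuity. This is a contradiction.

Now let $c$ have least rank among the idempotents violating (1). After inverting
if necessary, $cSc$ has a unit $u>c$. Choose $x\in Sc$ of least rank with
$xu\ne x$, and an idempotent $d$ with $dS=xS$; if $\rk x=\rk c$, take $x=d=c$.
By 2.4, $d$ is local and $mxu=mx$ for $m\in\m_d$. So the chain
$x<xu<xu^2<\cdots$ lies in one $d$-fibre, and the first part forces $x=d=c$.
Form $a=\inf u^{-n}$ and $b=\sup u^n$ in the left CI-semiring $cSc$. By
continuity, both are right identities for $\m_c$. Both lie in $\m_c$, because
$ua=a$ and $ub=b$. Lemma 2.5 (2) gives $a=b$, although $a<c<b$.
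\end{pf}

\begin{stmt}{Proposition 3.3}
For any idempotents $e_0\succeq e_1\succeq\cdots$, the sets $Ie_n$ are
eventually equal.
\end{stmt}

\begin{pf}
Suppose not. By continuity there is a largest $\tau_n$ with $e_n\tau_n=e_n$. The
$\tau_n$ are idempotents with $1\le\tau_n\le\tau_{n+1}$, so
$\tau_n\succeq\tau_{n+1}$. If the sets $I\tau_n$ are not eventually equal,
replace $e_n$ by $\tau_n$. Otherwise we may assume that they all coincide, and
then $xe_{n+1}\le xe_n\tau_{n+1}=xe_n$ for $x\in I$. So one of the following
holds:
\[
(\uparrow)\ \ 1\le e_0\le e_1\le\cdots;\qquad
(\downarrow)\ \ xe_0\ge xe_1\ge\cdots\ \text{ for all }x\in I.
\]

\textit{Claim. For each $n$ there are $l>n$, $x\in Ie_n$ and $\chi\in S^*$ such
that $e_n\chi=\chi$, $\chi(x)\ne\chi(xe_l)$, and the sequences $xe_k$ and
$e_k\chi$ are constant for $k\ge l$. Both sequences increase in case
$(\uparrow)$ and decrease in case $(\downarrow)$.}

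Put $K=\bigcap_kSe_k$. Choose $x\in Ie_n\setminus K$ of least rank and an
idempotent $c$ with $cS=xS$, and put $X=cSe_n$. By 2.4, $c$ is local and
$\m_cX\subseteq K$. Hence, for $y\in X$, the monotone sequence $ye_k$ lies in
the $c$-fibre of $y$, and by Lemma 3.2 it has an eventual value $y^\infty$. The
map $y\mapsto y^\infty$ is additive, and $x^\infty\ne x$. Our character will
satisfy $\chi(s)=\chi(cs)$, which makes $e_k\chi$ monotone as required.

Case $(\downarrow)$. The set $\{y\in X\mid y^\infty=x^\infty\}$ is closed under
addition and lies in one fibre, so it has a largest element $v$. Take $l>n$ with
$ve_l=x^\infty$; then $xe_l=x^\infty$ too. Put
\[
\chi(s)=0\iff cse_n\le y\ \text{ for some }y\in Xe_l\text{ with }
y^\infty\le x^\infty.
\]
For $k\ge l$ we have $\chi(se_k)=0$ iff $(cse_n)^\infty\le x^\infty$. This does
not depend on $k$, and it shows that $\chi(xe_l)=0$. If $\chi(x)=0$, the
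corresponding $y$ has $y^\infty=x^\infty$, so $x\le y=ye_l\le ve_l=x^\infty<x$.
Hence $\chi(x)=1$.

Case $(\uparrow)$. Put $\chi(s)=0$ iff $cs\le x$. Then $e_n\chi=\chi$,
$\chi(x)=0$ and $\chi(x^\infty)=1$. Suppose that $e_k\chi$ is not eventually
constant. Then there are $k_0<k_1<\cdots$ and $y_j\in Xe_{k_j}$ with $y_j\le x$
and $y_je_{k_{j+1}}\not\le x$. By Lemma 2.10, for $r\in cSc$, the inequality
$ry_j\le x$ implies $r\le c$. Define a character $\chi_j$ by
\[
\chi_j(s)=0\iff cs\le rx+\sum_{i\in F}y_i
\]
for some $r<c$ in $cSc$ and some finite set $F$ of indices greater than $j$.
Each such bound lies below $x$ and is fixed by $e_{k_{j+1}}$. Hence
$\chi_j(y_j)=1$, while $\chi_j(y_i)=0$ for $i>j$. Moreover, for $m\in\m_c$ and
all $i,j$, we have $\chi_j(my_i)=0$ iff $m<c$. So, for
$\xi=(\chi_j)_j\in(S^*)^{\mathbb N}$, all $y_i\xi$ lie in one $c$-fibre of
$S\xi$. By Lemma 3.2, there is a largest finite sum $t_j$ of elements $y_i\xi$
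with $i\ge j$. The $j$-th coordinate shows that $t_j>t_{j+1}$ for every $j$,
contrary to the same lemma. The Claim is proved.

Passing to a subsequence, we obtain $x_n,x_n'\in S$ and $\chi_n,\chi_n'\in S^*$
with $\chi_n(x_n)\ne\chi_n(x_n')$ and
\[
(x_ne_k,\;e_k\chi_n)=
\begin{cases}(x_n,\chi_n)&\text{if }k\le n,\\
(x_n',\chi_n')&\text{if }k>n.\end{cases}
\]
It follows that $x_m'\chi_n=x_m\chi_n'=x_m'\chi_n'$ for all $m,n$, and that this
element equals $x_m\chi_n$ when $m\ne n$.

Let $w=((\chi_n,\chi_n'))_n\in\prod_n(S^*\times S^*)$, let $N=Sw$, and let
$\rho$ be a retraction of the product onto $N$. Call the first component of the
$n$-th factor \emph{slot} $n$, and let $[\eta]_n$ have $\eta$ in slot $n$ and
zero elsewhere. The elements $x_mw$ and $x_m'w$ differ only in slot $m$. Denote
the smaller by $p_m$ and the larger by $q_m$. Let $\psi_m(y)$ be the value of
slot $m$ of $y$ at $x_m$. Then $\psi_m(y)=0$ if $x_my\le p_m$, and $\psi_m(y)=1$
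if $x_my+p_m=q_m$. By continuity, Lemma 3.1 is contradicted as soon as we find
$g_n,h_n\in N$ that agree in all slots $m>n$ and satisfy
\[
x_mg_n\le p_m\ \text{ for all }m,n,\quad
x_mh_n\le p_m\ \text{ for }m\ne n,\quad x_mh_m+p_m=q_m.
\]

In case $(\uparrow)$, take $g_n=w$ and $h_n=\rho(w+[\chi_n']_n)$. They agree in
the slots $m>n$ because $w\le h_n\le e_{n+1}w$. Further, $x_mg_n=p_m$, and
$x_mh_n=\rho(p_m+[x_m\chi_n']_n)$ is $p_m$ for $m\ne n$ and $q_m$ for $m=n$.

In case $(\downarrow)$, take $h_n=\rho([\chi_n]_n)\le w$, write $h_n=t_nw$, and
put $g_n=t_ne_{n+1}w\le h_n$. They agree in the slots $m>n$. The conditions on
$h_n$ hold for $[\chi_n]_n$ and are preserved by $\rho$. For $m\ne n$ we get
$x_mg_n\le x_mh_n\le p_m$. Finally, $g_n\le w$, and slot $n$ of $g_n$ is
$t_n\chi_n'$, which is at most $\chi_n'$ because $t_nw\le w$. So
$x_ng_n\le p_n$.
\end{pf}

\begin{stmt}{Theorem 3.4}
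Every left CI-semiring $S$ satisfies the descending chain condition on
idempotents, on principal left ideals and on principal right ideals.
\end{stmt}

\begin{pf}
First let $S$ be additively idempotent, and suppose $1\notin I$. By Proposition
3.3, there is an idempotent $e\notin I$ such that $If=Ie$ for all idempotents
$f\preceq e$ outside $I$. Replace $S$ by $eSe$, using Lemma 2.7. Then every
idempotent outside $I$ belongs to
\[
T=\{t\in S\mid xt=x\text{ for all }x\in I\}.
\]
We remain free to pass to a corner $fSf$ with $f\notin I$, since this replaces
$I$ and $T$ by their intersections with $fSf$. Indeed, each $x\in I$ satisfies
$x=xg=x(fgf)$ for some $g\in I$, so a right identity for $I\cap fSf$ is one for
$I$. Note also that below each idempotent outside $I$ there are infinitely many
idempotents outside $I$.

By continuity and Zorn's lemma, $T$ has a largest element $\tau\ge1$ and a
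minimal element $\alpha\le1$. Both are idempotents.

\textit{Case 1: $\tau\notin I$.} Passing to $\tau S\tau$, assume $\tau=1$. An
idempotent $f\preceq\alpha$ outside $I$ satisfies $f=f\alpha\le\alpha$, so
$f=\alpha$. Hence $\alpha\in I$ and $I=S\alpha$, and $\alpha$ is central by
Lemma 2.5. By Lemma 2.8, $T$ is a left CI-semiring. It satisfies $1+t=1$, so it
is finite by 2.1. This is a contradiction.

\textit{Case 2: $\tau\in I$.} Now $I=S\tau$, the idempotent $\tau$ is central,
$T\cap I=\{\tau\}$, and $\alpha\le1<\tau$. Passing to $\alpha S\alpha$, assume
$\alpha=1$. Every $s<1$ lies in $I$. Otherwise $Ss$ contains an idempotent of
$T$, so $s\tau\le\tau$ is a unit of $S\tau$; then $s\tau=\tau$ by Lemma 3.2, and
$s\in T$, contrary to minimality.

Let $t\ne1$ be an idempotent outside $I$. Put $\chi(s)=0$ iff $s\le1$. If
$rt\le1$, then $rt<1$, so $rt\in I$ and $rt=rt\tau=r\tau$. As $t\le\tau$, this
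shows that $t\chi=\tau\chi$. A retraction of $S\chi\times St$ onto $Sw$, where
$w=(\chi,t)$, sends $(\chi,0)$ and $(0,t)$ to some $s_1w$ and $s_2w$. For
$s=s_1+s_2$ we have $s\chi=\chi$ and $st=t$. So $s\le1$ and $s\in T$, that is,
$s=1$. Since $I=S\tau$ is closed under addition, $s_1=1$ or $s_2=1$. In the
first case $\ker\chi\subseteq\ker t$, whence $t=\tau t=\tau\in I$. In the second
case $\ker t\subseteq\ker\chi$, whence $\chi=t\chi=\tau\chi$ and $\tau\le1$.
Both are impossible.

Now let $S$ be arbitrary, and let $e_0\succeq e_1\succeq\cdots$. The corner $oS$
is additively idempotent, so the sequence $oe_n$ is eventually constant. Passing
to a corner $e_kSe_k$, we may assume that all $e_n$ lie in
$\{t\mid to=o\}$. This is a ring with zero $o$, and it is semisimple by Lemma
2.8 and Osofsky's theorem. So the chain stabilizes.
\end{pf}

In the following application we use that injective $\B$-semimodules are
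distributive lattices, and that finite distributive lattices are injective and
projective $\B$-semimodules \cite{BL,HK}. The corresponding result for
ideal-simple CP-semirings is in \cite[Section 5]{IKN}.

\begin{stmt}{Corollary 3.5}
For a nonzero semiring $S$ the following are equivalent:

(i) $S$ is a congruence-simple left CI-semiring;

(ii) $S$ is an ideal-simple left CI-semiring;

(iii) $S\cong M_n(D)$ for a division ring $D$, or $S\cong\End_{\B}(L)$ for a
nonzero finite $\B$-semimodule $L$ all of whose quotients are distributive
lattices.
\end{stmt}

\begin{pf}
We write endomorphisms of $L$ on the right.

(i) or (ii) $\Longrightarrow$ (iii). If $o=0$, apply Osofsky's theorem.
Otherwise the congruence $\ker o$, or the ideal $oS$, shows that $o=1$. The
largest element $\infty$ of $S$ is an idempotent, and $\infty S\infty$ is a
finite Boolean algebra by 2.1. For an atom $c$ of it, $cSc=\B$. Put $L=cS$. All
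quotients of $L$ are distributive by Lemma 2.7 (3), and $L$ has no infinite
chain by Lemma 3.2. So $L$ is finite. A retraction of $H(L)=\End_{\B}(L)$ onto
$S\cdot\mathrm{id}$ fixes $cH(L)$ pointwise. As $\varphi(x)=(x\varphi)(c)$ for
$x\in L$, it is the identity. Hence $S\to\End_{\B}(L)$ is onto. It is one-to-one
under (i), and also under (ii), since then $1$ is a sum of elements of $ScS$.

(iii) $\Longrightarrow$ (i) and (ii). The ring case is classical. For a nonzero
finite distributive lattice $L$, the semiring $\End_{\B}(L)$ is simple in both
senses and Morita equivalent to $\B$ \cite{Zum,KNZ}. The equivalence takes
cyclic semimodules to quotients of $L$, and it preserves injectivity
\cite[Lemma 3.8]{AIKN}.
\end{pf}

\section{Semirings all of whose cyclic left and right semimodules are injective}

Call a semiring \emph{admissible} if it is regular, left and right B\'ezout,
left and right self-injective, and satisfies the descending chain condition on
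idempotents. This is condition (2) of the Introduction. By Proposition 2.6 and
Lemma 2.7, an admissible semiring is additively regular and its corners are
admissible. If it is additively idempotent, continuity holds on both sides. For
$\theta\subseteq S\times S$, consider the right ideal
\[
V(\theta)=\{y\in S\mid sy=s'y\text{ for all }(s,s')\in\theta\}.
\]

\begin{stmt}{Lemma 4.1}
Let $S$ be admissible.

(1) Every $V(\theta)$ is generated by an idempotent.

(2) If $S$ is additively idempotent, $x\le x'$, $Sx=Sx'$ and $xS=x'S$, then
$x=x'$. In particular, distinct units of a corner are incomparable.
\end{stmt}

\begin{pf}
(1) Put $V=V(\theta)$. Suppose first that $S$ is additively idempotent. Choose a
left unit $e_F\in V$ for each finite $F\subseteq V$. By continuity,
$\inf_F\sup_{F'\supseteq F}e_{F'}$ lies in $V$ and is a left identity for $V$.

In general, this argument in $oS$ shows that $oV=V\cap oS$ is principal. The
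ring $T=\{t\mid to=o\}$ is regular and has no infinite descending chain of
idempotents, so it is semisimple. The right ideal $W=V+oS$ is generated by
$W\cap T$, because a left unit for $o$ lies in $T$. Hence $W$ is finitely
generated, and $W=v_0S+oS$ for some $v_0\in V$. Given $v=v_0a+ob\in V$, take a
left unit $f\in V$ for $v$ and $v_0$; then $v=v_0a+ofb$. So $V=v_0S+oV$ is
finitely generated.

(2) Let $Sx=Sc$ with $c$ idempotent. Then $x'=xu$ for a unit $u\ge c$ of $cSc$.
For $a=\inf u^{-n}$ and $b=\sup u^n$, continuity gives $ab=\sup au^n=a$ and
$ab=\inf u^{-n}b=b$. So $u=c$.
\end{pf}

\begin{stmt}{Lemma 4.2}
Let $S$ be admissible and additively idempotent. A down-directed set
$D\subseteq S$ whose elements generate the same left ideal, or the same right
ideal, has a least element.
\end{stmt}

\begin{pf}
We prove both statements by induction on the common rank $\beta$ of the elements
of $D$. By symmetry, let them generate the same left ideal, and put $t=\inf D$.
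For $d\in D$, let $\kappa_d$ be the intersection of the $\ker d'$ with $d'\in D$
and $d'\le d$. The principal right ideals $V(\kappa_d)$ decrease with $d$. After
shrinking $D$, we may assume that they all equal $eS$ for an idempotent $e$.
Then $\kappa_d=\ker e$, $D\subseteq eS$, and $t\in eS$ by continuity.

Suppose that right multiplication by $t$ is not one-to-one on $Se$. By $(*)$,
there are a local idempotent $c$ and $p\ne q$ in one $c$-fibre of $Se$ with
$pt=qt$. Since $\kappa_d=\ker e$ for all $d$, we have $pd\ne qd$ for all $d$ in
a coinitial subset of $D$, and $pd,qd$ lie in one fibre. A $c$-fibre of $S$
contains at most one element that does not generate $cS$, since two such
elements have a common left unit in $\m_c$. So, passing to a coinitial subset
and interchanging $p,q$ if necessary, we may assume that $pdS=cS$ for all $d$.

Then $pd$ is eventually constant: by induction if $\rk c<\beta$, and by Lemma
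4.1 (2) if $\rk c=\beta$. Thus $qd$ eventually stays in one fibre. On a
coinitial subset it either generates $cS$ or is the exceptional element of that
fibre, so it too is eventually constant. Continuity gives $pt\ne qt$, a
contradiction.

Hence $\ker t=\ker e$. By regularity $V(\ker t)=tS$, so $D\subseteq tS$. Also
$t\in Sd$ for $d\in D$, by continuity. Comparing ranks gives $St=Sd$ and
$tS=dS$, and so $t=d$.
\end{pf}

We shall use the following remark. If $R$ is local and left self-injective, and
$\kappa_1,\kappa_2$ are congruences on $_RR$, then
\begin{equation}\label{unif}
\kappa_1\cap\kappa_2=\Delta\ \Longrightarrow\ \kappa_1=\Delta\ \text{ or }\
\kappa_2=\Delta .
\end{equation}
Indeed, a retraction $R/\kappa_1\times R/\kappa_2\to R$ gives $1=s_1+s_2$ with
$\kappa_i\subseteq\ker s_i$, and some $s_i$ is a unit.

In the next two lemmas, \emph{$R$ is a local admissible semiring, $\m$ is its
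ideal of non-units, and all quotients of $Rf$ are projective for each idempotent
$f\in\m$.}

\begin{stmt}{Lemma 4.3}
If $R$ is additively idempotent, then a congruence $\theta$ on $_RR$ that
relates no unit to a non-unit is $\Delta$.
\end{stmt}

\begin{pf}
If $u\,\theta\,1$, then $u$ and $1+u$ are units, so $u=1$ by Lemma 4.1. Thus
each unit forms a class by itself. If $\m$ has a left identity $z\in\m$, then
$z$ is central by the mirror image of Lemma 2.5 (2). So
$\theta\cap\ker z=\Delta$, and \eqref{unif} applies. Assume from now on that
there is no such $z$, and that $\theta\ne\Delta$. We need two observations.

(a) Let $f\in\m$ be an idempotent and $p,q,s,s'\in Rf$. If $sy=s'y$ for all
$y\in V(p,q)$, then $(s,s')$ lies in the congruence on $Rf$ generated by
$(p,q)$. Indeed, the quotient is projective, so this congruence is the kernel of
right multiplication by some $y\in V(p,q)$. Note that every finite subset of
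$\m$ lies in such an $Rf$.

(b) If $p\le q$, and $tp\le d$ implies $tq\le d$ for all $t\in R$, then
$\{x\mid x\le d\}$ is a union of classes of the congruence generated by $(p,q)$.

By $(*)$, there are a local idempotent $c$ and $\theta$-related elements $p<q$
in one $c$-fibre of $R$. They lie in $\m$, and $V(p,q)=gR$ for an idempotent
$g\in\m$. For finite $F\subseteq\m$ containing $g$, let $\sigma_F$ be the
largest element with $\sigma_Fx=x$ for all $x\in F$. The $\sigma_F$ are
idempotents above $1$, and they decrease as $F$ grows.

\textit{Case 1: no $\sigma_F$ equals $1$.} Then all $\sigma_F$ lie in $\m$.
Their infimum is a left identity for $\m$, so it is a unit, and it equals $1$.
Hence $\sigma=\sigma_F<\sigma_{\{g\}}$ for all large $F$. We have
$\sigma_{\{g\}}=\sigma_{\{g\}}\sigma$, and $\sigma y\in gR$ for
$y\in V(p\sigma,q\sigma)$. So, by (a), the congruence on $R\sigma$ generated by
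$(p\sigma,q\sigma)$ relates $\sigma$ to $\sigma_{\{g\}}$. By (b), there is $t$
with $tp\le\sigma$ and $tq\not\le\sigma$.

Let $t_F$ be the largest element of $Rc$ with $t_Fp\le\sigma_F$. For large $F$
we have $t_Fq\not\le\sigma_F$. Moreover $Rt_F=Rc$, since otherwise $t_F=t_Fm$
for some $m\in\m_c$, and $t_Fp=t_Fq$. By Lemma 4.2, the $t_F$ have an eventual
value $t$. Then $tp\le1$ and $tq\not\le1$, so $\theta$ relates $1=1+tp$ to
$1+tq\ne1$. This is a contradiction.

\textit{Case 2: some $\sigma_F$ equals $1$.} Let $e\in\m$ be an idempotent
generating the same right ideal as $F$. Every $s$ with $se=e$ satisfies $s\le1$.
So each element of $\m$ has a left unit smaller than $1$. Therefore
$\sup\{m\mid m<1\}$ is a left identity for $\m$, and it equals $1$.

For $v\in\m$ we have $vg=veg$, so $v\,\theta\,ve$ by (a). Consequently $ve\le1$
implies $(1+v)\,\theta\,1$, that is, $v\le1$. Choose an idempotent $f\in\m$ with
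$fe=e$ and $f\ne e$; then $e<f<1$. Let $h\in\m$ be an idempotent generating
$V(e,f)$. Since $he=e$, we have $h<1$. If $te\le f+h$, then $(tf)e\le1$, so
$tf\le1$ and $tf\le f$. Now let $m<1$. By (a), the pair $(m,mh)$ lies in the
congruence generated by $(e,f)$. As $mh\le f+h$, (b) gives $m\le f+h$. Taking
the supremum, we get $1=f+h\in\m$, a contradiction.
\end{pf}

\begin{stmt}{Lemma 4.4}
Let $p\ne q$ be elements of an $R$-semimodule $N$ such that $mp=mq$ for all
$m\in\m$, and suppose that no homomorphism $N\to R$ separates them. Then $R$ is
additively idempotent, $1=\sup\{m\mid m<1\}$, and the character $P\in R^*$ of
Lemma 2.10 (with $c=1$) does not belong to $\m P$.
\end{stmt}

\begin{pf}
Suppose $o\ne1$. Then $\m=oR$. Indeed, let $f\in\m$ be a left unit for $o$ and a
given $m\in\m$. As $f+(1-f)=1$, the element $1-f$ is a unit, and $(1-f)f=o$; so
$f,m\in oR$. Since $op=oq$, the element $v=p-q$ is not additively idempotent. If
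$(r,r')\in\ker v\cap\ker o$, then $(r-r')v$ is additively idempotent. So $r-r'$
is a non-unit, hence additively idempotent, and $r=r'$. By \eqref{unif},
$\ker v=\Delta$. Thus some homomorphism $N\to R$ sends $v$ to $1$, and it
separates $p$ and $q$. We conclude that $o=1$.

Replacing one of the two elements by $p+q$, we may assume $p<q$. By Lemma 2.10,
$mP=mQ$ for $m\in\m$, and no homomorphism $R^*\to R$ separates $P$ and $Q$. They
cannot both belong to $\m P=\m Q$, since a left unit $f\in\m$ would give
$P=fP=fQ=Q$. If only $P$ belongs to it, then $\ker Q$ relates no unit to a
non-unit. By Lemma 4.3, $RQ\cong R$. But $RQ$ contains $P$ and $Q$, and this
isomorphism extends to $R^*$, a contradiction. The same argument applies with
$P$ and $Q$ interchanged. So neither belongs to $\m P$.

Suppose that $a=\sup\{m\mid m<1\}$ is less than $1$. Then $Q(s)=0$ iff
$s\le a$. The largest $\sigma$ with $a\sigma=a$ satisfies $\sigma\ge1$ and
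$\sigma Q=Q$, so it is a unit and equals $1$. For $m\in\m$, a right unit
$f\in\m$ for $m$ and $a$ therefore satisfies $f<1$, and $m=mf\le ma\le m$. Hence
$a$ is an idempotent with $\m=Ra$, and it is central by Lemma 2.5. If $sa\le1$,
then $as=sa\le a$, so $1+s\le\sigma=1$. Thus $aP=P$, a contradiction.
\end{pf}

\begin{stmt}{Theorem 4.5}
For a semiring $S$ the following are equivalent:

(1) $S$ is a left and right CI-semiring;

(2) $S$ is left and right self-injective, each finitely generated left or right
ideal of $S$ is generated by an idempotent, and $S$ has no infinite strictly
descending chain of idempotents;

(3) $S$ is left and right self-injective, and is a left and right CP-semiring.
\end{stmt}

\begin{pf}
(1) $\Longrightarrow$ (2). Apply Lemma 2.5 and Theorem 3.4.

(3) $\Longrightarrow$ (1). A cyclic projective semimodule is a retract of $S$.

(2) $\Longrightarrow$ (3). By symmetry, it suffices to treat left semimodules.
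Suppose that $e$ is an idempotent of least rank such that $Se$ has a
non-projective quotient $M$. Write $M\cong S/\theta$ and $V(\theta)=gS$ with $g$
idempotent. The homomorphisms $M\to S$ do not separate points, for otherwise
$\theta=\ker g$ and $M\cong Sg$. By $(*)$, there are a local idempotent $c$ and
$p\ne q$ in one $c$-fibre of $M$ that they do not separate. Lift $p,q$ to
$x,x'\in cSe$. If neither generated $cS$, they would have a common left unit in
$\m_c$, and then $p=q$. So $\rk c\le\rk e$.

By the choice of $e$ and Lemma 2.7, we can apply Lemma 4.4 to $R=cSc$ and
$N=cM$. In particular $c\in oS$, and we may assume $p<q$.

The left ideal $Sx+Sx'$ is principal. If it were smaller than $Se$, its image
$Sp+Sq$ would be cyclic and projective, and an embedding of it in $S$ would
extend to $M$. Hence $e=yx+y'x'$ for some $y,y'\in eSc$. So $e\in oS$, and
$p=(xy)p+(xy')q$. By Lemma 2.10,
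\[
P=(xy)P+(xy')Q\quad\text{in }R^*.
\]
Evaluation at $c$ gives $xy\le c$ and $xy'<c$. Therefore $P=(xy+xy')P$, and
since $P\notin\m_cP$, we obtain $xy=c$.

Let $m<c$ in $R$, and put $u=e+ymx'\in eSe$. As $mp=mq$, the elements $u$ and
$e+ymx=e$ have the same image in $M$. So $M$ is a quotient of $Su$, and by the
choice of $e$, the element $u\ge e$ is a unit of $eSe$. By Lemma 4.1, $u=e$.
Thus $mx'=xymx'\le xe=x$. By continuity, the supremum in $oS$ of all these $m$
lies in $R$, so it equals $c$ by Lemma 4.4. Continuity now gives $x'\le x$,
which contradicts $p<q$.
\end{pf}

\begin{stmt}{Corollary 4.6}
A commutative semiring is a CI-semiring iff it is self-injective, regular and
B\'ezout and satisfies the descending chain condition on principal ideals. Every
commutative CI-semiring is a CP-semiring.
\end{stmt}

It remains to show that both sides are needed in Theorem 4.5.

\head{Example 4.7} Let $T$ be the set of the ten triples $s=s_0s_1s_2$ of
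integers with $0\le s_0\le s_1\le s_2\le2$. Addition is the coordinatewise
maximum, and $(ts)_i=s_{t_i}$. This is the endomorphism semiring, without zero,
of the three-element chain (\textit{cf.} \cite{JKM}); its identity is $012$. Let
$Z=\{a_n,b_n\mid n\ge0\}$, and make $S=Z\cup T$ a join-semilattice by
\[
a_0<a_1<a_2<\cdots<T<\cdots<b_2<b_1<b_0 .
\]
Put $zt=tz=z$ for $z\in Z$ and $t\in T$. The product of two elements of $Z$ is
the one that comes first in the list $a_0,b_0,a_1,b_1,\dots$. Multiplication by
an element of $Z$ is order-preserving and constant on $T$, and it follows that
$S$ is a semiring with zero $a_0$. Collapsing $T$ to a point gives a commutative
semiring $S_0$, the reduct of an odd Sugihara chain.

\begin{stmt}{Theorem 4.8}
The semiring $S$ of Example 4.7 is a left CI-semiring, and it is neither a left
nor a right CP-semiring. Its quotient $S_0$ is a commutative CI-semiring with an
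infinite ascending chain of idempotents.
\end{stmt}

\begin{pf}
By a \emph{$T$-semilattice} we mean a finite join-semilattice $L$ with an action
of $T$ that satisfies the semimodule axioms not involving zero, and with a least
element fixed by $T$. Morphisms preserve joins and the action. Replacing $T$ by
$L$ in Example 4.7 gives an $S$-semimodule $\widehat L=Z\cup L$, functorially in
$L$. Call $L$ \emph{good} if $\widehat L$ is injective.

Retracts of good $T$-semilattices are good. So are finite products, because
$\widehat{L\times L'}$ is a retract of $\widehat L\times\widehat{L'}$, with $Z$
embedded diagonally. The retraction sends $(x,y)$ to the sum of the images of
$x$ and $y$ in $S_0$ if that sum lies in $Z$. Otherwise it replaces a coordinate
of the form $a_n$, if there is one, by the least element of $L$ or $L'$.

Let $T^\sharp$ consist of all join-preserving maps $T\to\B$, with
$(t\chi)(s)=\chi(st)$. Then $\widehat{T^\sharp}\cong S^*$: extend
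$\chi\in T^\sharp$ by $\chi(a_n)=0$ and $\chi(b_n)=1$, and send $a_n$ and $b_n$
to the characters with zero sets $\{s\le b_n\}$ and $\{s\le a_n\}$,
respectively. Now $S^*$ is injective, since homomorphisms into it correspond to
characters and $\B$ is an injective semilattice. So $T^\sharp$ is good. Every
$T$-semilattice embeds in a finite power of $T^\sharp$.

Let $U$ be obtained from $T$ by collapsing $\{s\mid s_0\ge1\}$ to a point
$\top$. To see that $U$ is good, we retract onto it any $T$-semilattice
$L\supseteq U$. For $y\in L$, let $\ell(y)$ be $0$ if $y\le000$, be $2$ if
$y\not\le001$, and be $1$ otherwise. Put $c_i=iii$ and $d_i=00i$, and define
$r\colon L\to T$ by $r(x)_i=\ell(d_ix)$. This map preserves joins. We have
$d_it=c_{t_0}+d_{t_i}$, and $\ell(c_jx)=0$ iff $\ell(d_jx)=0$, because
$d_j\le c_j=c_2d_j$. So $r(tx)$ and $tr(x)$ either are equal or both have a
nonzero first entry. Hence $r$ induces a morphism $L\to U$, and it fixes $U$.

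The $T$-semilattice $W=\{000,001,011,111\}$ is a retract of $U$ by
$s\mapsto\min(s,1)$, and $T$ is a retract of $W^2$ by $(u,v)\mapsto\max(u,2v)$,
these operations being numerical and coordinatewise. So $T$, $U$, $W$ and the
one-element $T$-semilattice are good.

These are all the quotients of $T$. Indeed, a congruence other than $\Delta$
relates two of the $c_i$, so it relates $000$ to $111$, or $111$ to $222$. The
quotient is then a quotient of $W$ or of $U$, respectively. Identifying $000$
with the largest element collapses everything, so $W$ has no further nontrivial
quotient. Any other congruence on $U$ has its nontrivial classes within
$\{001,002\}$ and $\{011,012,022\}$. Multiplication by $001$, $002$ and $022$
shows that it is $\Delta$ or collapses both sets, which gives $W$.

Now let $\theta$ be a congruence on $_SS$. If every element of $Z$ forms a class
by itself, then $S/\theta=\widehat L$ for a quotient $L$ of $T$, and this is
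injective. Otherwise let $z$ be the first element of the list $a_0,b_0,\dots$
with a nontrivial class. Classes are convex, so either $z=a_n$ is related to
$a_{n+1}$, or $z=b_n$ is related to $b_{n+1}$. Multiplying by $b_n$ or
$a_{n+1}$, respectively, and using convexity again, we get $z\,\theta\,1$. So
$\theta=\ker z$, and $S/\theta\cong Sz$ is a retract of the injective semimodule
$S=\widehat T$. Thus $S$ is a left CI-semiring. Hence so is its quotient $S_0$,
in which $a_0\prec b_0\prec a_1\prec\cdots$.

The surjection $S\to\widehat U$ is not one-to-one, and the generator has $1$ as
its only preimage. So it has no section, and $\widehat U$ is not projective.
Finally, a section of the surjection $S\to S_0$ of right semimodules would give
an $x\in T$ with $xt=x$ for all $t\in T$. This is impossible, since $xc_i=c_i$
for each $i$.
\end{pf}

Lemma 2.5, Proposition 2.6 and Theorem 3.4 give necessary conditions for a
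semiring to be CI on one side. The following remains open.

\head{Problem 1.} Characterize the left CI-semirings among the regular, right
B\'ezout, left self-injective semirings with the descending chain condition on
idempotents. Which of them fail to be left CP-semirings?

\end{document}
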